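\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cr}{\operatorname{CR}}
\newcommand{\aCr}{\operatorname{CR^{\rm a}}}
\DeclareMathOperator{\pos}{pos}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bh}{\bm{h}}
\newcommand{\br}{\bm{r}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bx}{\bm{x}}

\title{An Exchange Argument for the Asymptotic\\ Integer Carath\'eodory Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Aliev, Henk, Hogan, Kuhlmann and Oertel proved that almost every integer point
of a rational pointed $n$-dimensional cone is a non-negative integer combination
of at most $\lfloor 3n/2\rfloor$ Hilbert basis elements. We give a short proof
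that uses no linear programs, determinants or case distinctions. One exchange in
a longest sum of Hilbert basis elements shows that \emph{every} integer point of
the cone lies both in the cone and in the group generated by some
$\lfloor 3n/2\rfloor$ or fewer of them. A translation argument then gives the
theorem.

\section{Introduction}

Throughout, $C=\{\bx\in\R^n:\bA\bx\ge\bm 0\}$ is a \emph{rational pointed
$n$-dimensional cone}. This means that $\bA$ is an integer matrix of rank $n$
and that $C$ has interior points. The semigroup $S=C\cap\Z^n$ has a unique
minimal generating set $H$, its \emph{Hilbert basis}, and $H$ is finite
\cite[Theorem 16.4]{Schrijver}. Thus each point of $S$ is a sum of elements of
$H$, with repetitions allowed.

For $\bb\in S$, let $\sigma(\bb)$ be the least number of \emph{distinct} terms
in such a sum. The maximum of $\sigma$ over $S$ is the \emph{integer
Carath\'eodory rank} $\Cr(C)$. Cook, Fonlupt and Schrijver \cite{CFS} proved
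that $\Cr(C)\le 2n-1$, and Seb\H{o} \cite{Sebo} lowered this to $2n-2$ for
$n\ge2$. Examples of Bruns et al.\ \cite{BGHMW} show that $\Cr(C)$ can be as
large as $\lfloor 7n/6\rfloor$.

Bruns and Gubeladze \cite{BG} relaxed the problem by disregarding a set of
density zero. With $K_\delta=\Z^n\cap[-\delta,\delta]^n$, their \emph{asymptotic
integer Carath\'eodory rank} $\aCr(C)$ is the least $k$ for which
\[
\lim_{\delta\to\infty}
\frac{|\{\bb\in S\cap K_\delta:\sigma(\bb)\le k\}|}{|S\cap K_\delta|}=1 .
\]
They obtained $\aCr(C)\le 2n-3$ for $n\ge3$. Aliev, Henk, Hogan, Kuhlmann and
Oertel \cite{AHHKO} then proved $\aCr(C)\le\lfloor 3n/2\rfloor$. Theirs is the
only earlier proof of this bound that we know.

That proof starts by deleting from $S$ a union of lower-dimensional cones,
thickened according to the largest minor of $H$. For a remaining point, it takes
an optimal vertex of the linear program that maximises the sum of the
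coefficients. Rounding this vertex down and up leaves two remainders. One of them
has coefficient sum at most $n/2$, and this bounds its number of terms because
the optimal basis stays optimal when the right-hand side is replaced by the
remainder. The two remainders are treated separately, and the second needs a
correction of the coefficients by Cramer's rule. Two questions lead to a shorter
argument.

\medskip\noindent
{\em -- Why does one of the remainders have few terms?}
We start from a longest \emph{integer} representation and apply Carath\'eodory's
theorem to its terms. The two remainders then add up to a part of this
representation that has at most $n$ terms. By maximality, they have at most $n$
terms between them. This observation replaces all of the linear programming.

\medskip\noindent
{\em -- Why does it not matter which one?}
We ask at first only for membership in a cone and in a group, and for this
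purpose the two remainders are interchangeable. This removes the case distinction
and the correction, and no points need to be deleted in advance. Density enters
separately, through an elementary fact about arbitrary finite sets of integer
vectors.

\medskip
Several ideas are borrowed. Maximising the coefficient sum, over the reals, and
rounding down go back to \cite{CFS}. The complementary remainder occurs in the
proof of Seb\H{o}'s bound; see \cite[Section 3.2]{BGT}. Using the shorter of the
two remainders, which is the source of the constant $3/2$, is the idea of
\cite{AHHKO}. Exchanges in an extremal integer representation were used for a
different bound by Eisenbrand and Shmonin \cite{ES}. The translation in
Lemma~\ref{lem:gaps} is the classical conductor argument, which Bruns, Gubeladze
and Trung apply to asymptotic covers in \cite[Section 4.2]{BGT}. Our contribution
is the exchange in Section~\ref{sec:exchange} and the resulting simplification.
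The bound itself is not new.

For a finite set $G\subset\Z^n$, we write $\N G$, $\Z G$ and $\pos G$ for the
sets of linear combinations of $G$ with non-negative integer, integer and
non-negative real coefficients, respectively. An empty sum equals $\bm 0$. Apart
from the existence of $H$, the only result we quote in the proofs is
Carath\'eodory's theorem \cite[Corollary 7.1i]{Schrijver}: each point of $\pos G$
is a non-negative real combination of at most $n$ elements of $G$.

\section{Statement of results}

Our aim is the main theorem of Aliev et al.\ \cite[Theorem 1]{AHHKO}.

\begin{theorem}\label{thm:main}
Every rational pointed $n$-dimensional cone $C$ satisfies
\[
\aCr(C)\le\left\lfloor\tfrac32 n\right\rfloor .
\]
\end{theorem}

We deduce it from the following statement, which has no exceptional points.

\begin{theorem}\label{thm:cover}
For every $\bb\in S$ there is a set $G\subseteq H$ with
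\[
|G|\le\left\lfloor\tfrac32 n\right\rfloor
\qquad\text{and}\qquad
\bb\in\pos G\cap\Z G .
\]
\end{theorem}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:cover}}

The link between the two theorems is the standard fact that $\N G$ contains almost
all of $\pos G\cap\Z G$; compare \cite[Lemma 4.2.1]{BGT}. We include its proof.

\begin{lemma}\label{lem:gaps}
Let $G\subset\Z^n$ be finite and let $M=\pos G\cap\Z G$. Then $M\setminus\N G$
has $O(\delta^{n-1})$ points in $K_\delta$.
\end{lemma}

\begin{proof}
Let $F$ be the set of points of $\Z G$ that are combinations of $G$ with
coefficients in $[0,1]$. It is finite, and rounding coefficients down gives
$M\subseteq F+\N G$. Write each point of $F$ as an integer combination of $G$, and
choose a positive integer $m$ such that all coefficients used are at least $-m$.
For $\bc=m\sum_{\bg\in G}\bg$ we get $\bc+F\subseteq\N G$, and so
\[
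\bc+M\subseteq\N G\subseteq M .
\]
Put $\gamma=\|\bc\|_\infty$. Translation by $\bc$ maps $M\cap K_{\delta-\gamma}$
injectively into $\N G\cap K_\delta$. Hence
\[
|(M\setminus\N G)\cap K_\delta|
\le|M\cap K_\delta|-|M\cap K_{\delta-\gamma}|
\le|K_\delta\setminus K_{\delta-\gamma}|=O(\delta^{n-1}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem~\ref{thm:cover}, proved below, each $\bb\in S$ with
$\sigma(\bb)>\lfloor 3n/2\rfloor$ lies in $(\pos G\cap\Z G)\setminus\N G$ for one
of the finitely many sets $G\subseteq H$. By Lemma~\ref{lem:gaps}, there are
$O(\delta^{n-1})$ such points in $K_\delta$. Since $C$ is a cone with interior
points, $C\cap[-\delta,\delta]^n$ contains a cube of side proportional to
$\delta$. Thus $|S\cap K_\delta|=\Omega(\delta^n)$, and the proportion of such
points tends to zero.\qed

\subsection{Proof of Theorem \ref{thm:cover}}\label{sec:exchange}

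Write $\bb$ as a sum of as many elements of $H$ as possible, counting
repetitions. A longest sum exists, because each term contributes a positive
integer to the sum of the entries of $\bA\bb$. By Carath\'eodory's theorem, there
are distinct terms $\bh_1,\dots,\bh_d$ \emph{of this sum}, with $d\le n$, and
reals $\lambda_i\ge0$ such that $\bb=\sum_{i=1}^d\lambda_i\bh_i$. Define $\br$ and
$\bs$ by
\begin{equation}\label{eq:rs}
\bb=\br+\sum_{i=1}^d\lfloor\lambda_i\rfloor\bh_i,
\qquad
\br+\bs=\bh_1+\dots+\bh_d .
\end{equation}
Both vectors are integral, and both are combinations of the $\bh_i$ with
coefficients in $[0,1]$. So they lie in $S$, and we may write each of them as a
sum of elements of $H$.

These two sums have at most $d$ terms in total. Otherwise, exchanging
$\bh_1+\dots+\bh_d$ for them would lengthen our longest sum for $\bb$. Hence one
of the two has at most $d/2$ terms. Let $G$ consist of its terms together with
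$\bh_1,\dots,\bh_d$. Then $|G|\le 3n/2$ and $\bb\in\pos G$. The group $\Z G$
contains all the $\bh_i$ and one of $\br,\bs$. By \eqref{eq:rs}, it contains
$\br$, and therefore $\bb$.\qed

\bigskip\noindent
{\bf Remark:} The set $G$ constructed above need not satisfy $\bb\in\N G$, so the
argument does not give the same bound for $\Cr(C)$. For example, take
$C=\pos\{(1,0),(1,4)\}$, whose Hilbert basis is $\{(1,j):j=0,\dots,4\}$, and the
longest sum
\[
\bb=(3,5)=(1,0)+(1,4)+(1,1).
\]
With $\bh_1=(1,0)$ and $\bh_2=(1,4)$ we find $\br=(1,1)$ and $\bs=(1,3)$, so
$G=\{\bh_1,\bh_2,\bs\}$ is a permitted choice. Here
\[
\bb=\tfrac74\bh_1+\tfrac54\bh_2=2\bh_1+2\bh_2-\bs\in\pos G\cap\Z G,
\]
but $\bb\notin\N G$, since $5$ is not a sum of threes and fours. To be sure of a
non-negative representation, one can always use $\br$. For $\bb\ne\bm0$ we have
$\bs\neq\bm0$, so the same exchange leaves at most $d-1$ terms for $\br$. This
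recovers the bound $\Cr(C)\le 2n-1$ of \cite{CFS}.

\end{document}
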